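\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{lemma*}{Lemma}

\begin{document}

\title{Reprogrammed networks of subharmonic resonators approximate Max-Cut on all 3-regular graphs within 0.935}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Networks of subharmonic electrical resonators have found Ising ground states on 3-regular graphs of six and eight nodes. We give a protocol with a worst-case guarantee on every graph of maximum degree three, of any size and with arbitrary positive weights. The cut found in one run is used to reprogram the couplings for the next. This removes a total bond strength of at least half that cut, and changes the ground-state energy only by a known constant. Any Ising solver with approximation ratio $\rho$ is thereby raised to a Max-Cut ratio that converges geometrically to $2\rho/(1+\rho)$. With the Goemans--Williamson algorithm as the solver, four runs give $0.9353$ in polynomial time. The best previous ratio, $0.9326$, dates from 2002 and is for unweighted graphs. We also prove, for the envelope equations of resonators that share a depleted pump, that the circuit itself can serve as the solver. With a number of resonators per node that is independent of the graph, it attains $0.935$.
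\end{abstract}

\maketitle

\section*{Introduction}

A resonator driven at twice its natural frequency can respond in either of two opposite phases, and so can store an Ising spin. This principle underlies the parametron \cite{goto} and optical Ising machines \cite{mcmahon}, as well as recent electrical networks \cite{heugel,casilli}. English, Zampetaki, Kalinin, Berloff and Kevrekidis \cite{english} built such a network from varactor resonators, coupled by resistors through a programmable switch matrix. It reached maximum cuts of several 3-regular graphs with $N=6$ and $N=8$. On frustrated graphs the outcome varied between trials, and the behavior at large $N$ was left open.

Exact ground states are too much to ask for in general. Max-Cut on 3-regular graphs is NP-hard even to approximate arbitrarily well \cite{berman}, and parametric networks near threshold generally miss the optimum of random Ising problems \cite{strinati21}. The natural measure at large $N$ is the approximation ratio, the fraction of the maximum cut that is obtained in expectation on the worst instance. Semidefinite programming with hyperplane rounding gives the Goemans--Williamson (GW) ratio \cite{gw}
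\begin{equation}
\alpha=\min_{0<\theta\le\pi}\frac{2\theta}{\pi(1-\cos\theta)}=0.87856\ldots
\label{alpha}
\end{equation}
Guarantees for dynamical Ising machines have been sought through their relation to this method \cite{steinerberger,erementchouk}. Local optima of its rank-$k$ version are known to attain $\alpha[1-1/(k-1)]$ \cite{mei}.

On 3-regular graphs the standard is higher. Feige, Karpinski and Langberg obtained $0.924$ by a computer-assisted analysis \cite{fkl}. Halperin, Livnat and Zwick (HLZ) raised this to $0.9326$ for unweighted graphs of maximum degree three \cite{hlz}. To our knowledge this is still the record, and it serves as a benchmark for new optimization hardware \cite{he}. Both methods add constraints to the semidefinite program and finish with a local search. For weighted graphs of maximum degree $d$, the best general bound is $\alpha+\Omega(1/(d\log d))$ \cite{buhai}, improving on Ref.~\cite{hsieh}.

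In this work we pass the HLZ ratio by using the programmability of the couplings. We show that any solver with ratio $\rho$ on signed networks yields a ratio approaching $2\rho/(1+\rho)$ on weighted graphs of maximum degree three (Theorem~\ref{main}). For $\rho=\alpha$ this is
\begin{equation}
\frac{2\alpha}{1+\alpha}=0.93535\ldots
\end{equation}
No additional constraints are needed, so the solver can be a circuit with linear resistive couplings. We describe one whose envelope equations have $\rho$ arbitrarily close to $\alpha$ (Proposition~\ref{machine}). All results are analytical. The improved polynomial-time ratio (Corollary~\ref{digital}) does not depend on the circuit model.

\section{Circuit Setup}

A \emph{network} consists of spins $s_i=\pm1$ and bonds $e=(i,j)$, $i\ne j$. Each bond has a strength $w_e>0$ and a sign $\sigma_e=\pm1$, and parallel bonds are allowed. The coupling $J_{ij}$ is the sum of $\sigma_ew_e$ over the bonds joining $i$ and $j$. A bond is satisfied when $s_i=\sigma_es_j$. We write $W$ for the total strength, $U(s)$ for the violated strength, and
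\begin{equation}
S(s)=W-U(s),\qquad S^*=\max_s S(s).
\end{equation}
The Ising energy is $E=W-2S$. When all bonds are antiferromagnetic, $S(s)$ is the weight of the cut defined by $s$. A solver has \emph{ratio} $\rho\in(0,1]$ if its output satisfies $\langle S\rangle\ge\rho S^*$ on every network, where the average is over the solver's own randomness. Different runs use independent randomness.

As in Ref.~\cite{english}, a bond is realized by a pair of resistors, straight for $\sigma_e=1$ and crossed for $\sigma_e=-1$, with conductance proportional to $w_e$. We change that design in two ways.

First, each node contains $k$ identical resonators of frequency $\omega$. Their balanced varactor pairs are pumped at $2\omega$ from one circuit node, which is fed through a resistor. All $k$ resonators therefore deplete the same pump. The $m$th resonators of all nodes form a layer, and every layer carries the same bonds. This is an electrical form of the hyperspin architecture of Calvanese Strinati and Conti \cite{hyperspin}. The spin $s_i$ is read from layer 1 alone, according to whether the resonator peaks on even or odd driving cycles.

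Second, a digital controller resets the couplings between runs and converts each readout to a cut of the original graph. Both tasks take $O(N)$ arithmetic operations. Nothing is measured or adjusted during a run.

\section{The Model}

Let $a_i\in\mathbb C^k$ collect the scaled subharmonic amplitudes at node $i$. We drive each node at twice its isolated threshold. Appendix 1 reduces Kirchhoff's laws, in the rotating-wave approximation and with a rapidly relaxing pump, to
\begin{equation}
\frac{da_i}{d\tau}=K\left[(2-a_i\cdot a_i)\,\bar a_i-a_i\right]-\sum_{e=(i,j)}w_e\,(a_i-\sigma_ea_j).
\label{model}
\end{equation}
Here $a\cdot b=\sum_m a_mb_m$, without conjugation, and the sum in Eq.~(\ref{model}) runs over the bonds at $i$. The constant $K>0$ is the loss conductance of a resonator in units of the coupling conductance. With $d_i$ the total bond strength at $i$, we require
\begin{equation}
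K\ge\kappa\max_i d_i,\qquad \kappa\ge2 .
\label{kappa}
\end{equation}
A run starts from noise: the real and imaginary parts of all $a_{im}(0)$ are independent centered Gaussians with a common positive variance. Its output is $s_i=\operatorname{sgn}\operatorname{Re}a_{i1}(\infty)$.

\section{Analytical Results}

We begin with the antiferromagnetic M\"obius ladder with $N=6$, which has $W=S^*=9$. An optimally oriented spin violates no bond if its three neighbors agree, and one bond otherwise. A ferromagnetic triangle on those neighbors, with strengths $1/2$, has exactly the same cost. Replacing the three even spins by such triangles leaves a network with $W'=9/2$. A solver of ratio $\rho$ may lose $9(1-\rho)$ on the ladder, but only half as much on the new network.

Frustration complicates this, because spins on the same side of a cut may be adjacent. Take $N=8$, with bonds from $i$ to $i+1$ and $i+4$ modulo 8. The set $X=\{0,1,3,6\}$ is one side of a maximum cut, of weight 10. We replace spins 0, 3 and 6 by triangles. Spin 1 now has four neighbors, so the triangle rule no longer applies.

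We can still weaken its bonds. Spin 1 has unit bonds to spins 2 and 5, and its other bonds have total strength 1. If $s_2=s_5$, then $s_1=-s_2$ is optimal, and stays so when the two unit bonds are halved. If $s_2\ne s_5$, exactly one of these bonds is violated whatever $s_1$ is. We may therefore halve both and add a ferromagnetic bond of strength $1/2$ between 2 and 5. The result is
\begin{equation}
J_{25}=J_{27}=J_{47}=1,\quad J_{14}=J_{17}=J_{24}=J_{57}=\tfrac12,\quad J_{12}=J_{15}=-\tfrac12,\quad J_{45}=-1 .
\end{equation}
The total strength has fallen from 12 to 7, while $\min U=2$ is unchanged. The saving is again half the cut. Appendix 2 proves that at least this much can be saved for every cut and all weights.

\begin{proposition}\label{reduce}
Consider a network on a simple graph of maximum degree three. Let $X$ be any set of spins, and let $w(\partial X)$ be the strength of the bonds with exactly one end in $X$. In $O(N)$ arithmetic operations one can construct a reduced network on a subset of the spins, denoted by primes, such that
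\begin{enumerate}
\item[(i)] $W-W'\ge\frac12 w(\partial X)$;
\item[(ii)] $\min U'=\min U$;
\item[(iii)] any reduced configuration $s'$ can be lifted, in $O(N)$ operations, to a configuration $s$ with $U(s)\le U'(s')$.
\end{enumerate}
Each remaining spin has at most six bonds, and $d_i'\le d_i$.
\end{proposition}

The zero-temperature star--triangle rule and the treatment of dominant bonds are established tools for shrinking Ising problems \cite{boettcher,berloff}. Transferring approximation ratios through local gadgets is also standard \cite{tssw}. What we add is the partial move used above at spin 1, the bound (i), and the following feedback, in which a better cut produces a lighter network.

\emph{Protocol.} Let $s^{(0)}$ have all spins up. For $t=1,\dots,T$, reduce the original graph using $X=\{i:s_i^{(t-1)}=-1\}$, run the solver on the reduced network, and lift its output to $s^{(t)}$. The first run is thus on the unmodified graph.

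\begin{theorem}\label{main}
If the solver has ratio $\rho$, then for Max-Cut on every positively weighted simple graph of maximum degree three,
\begin{equation}
\langle S(s^{(T)})\rangle\ge r_T\,S^*,\qquad
r_T=\frac{2\rho}{1+\rho}\left[1-\left(\frac{1-\rho}{2}\right)^{T}\right].
\label{ratio}
\end{equation}
\end{theorem}

\begin{proof}
Condition on $s^{(t-1)}$ and put $D=W-W'$. By (ii), the optimum of the reduced network is $W'-\min U=S^*-D$. By (iii), the lift of the solver's output $s'$ has $S(s^{(t)})\ge W-U'(s')=D+S'(s')$. The conditional mean of $S(s^{(t)})$ is therefore at least
\begin{equation}
D+\rho(S^*-D)\ \ge\ \rho S^*+\frac{1-\rho}{2}\,w(\partial X),
\label{step}
\end{equation}
where we used (i). Since the original bonds are antiferromagnetic, $w(\partial X)=S(s^{(t-1)})$. Averaging over $s^{(t-1)}$ and using induction gives $\langle S(s^{(t)})\rangle\ge r_tS^*$, with
\begin{equation}
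r_0=0,\qquad r_t=\rho+\frac{1-\rho}{2}\,r_{t-1}.
\label{rec}
\end{equation}
Equation (\ref{ratio}) solves this recursion.
\end{proof}

The GW algorithm applies to weighted networks with bonds of both signs, and achieves any fixed $\rho<\alpha$ in randomized polynomial time \cite{gw}. With $\rho=0.8785$, Eq.~(\ref{rec}) gives $r_3>0.9351$ and $r_4>0.9353$.

\begin{corollary}\label{digital}
Max-Cut on graphs of maximum degree three, with positive rational weights, has a randomized polynomial-time algorithm with approximation ratio $0.9353$.
\end{corollary}

Two further consequences are immediate. The reduced network has degree at most six, so the bounded-degree algorithms of Refs.~\cite{hsieh,buhai} may be used as the solver. This gives a ratio strictly above $2\alpha/(1+\alpha)$, by a constant that we have not evaluated. Also, Eq.~(\ref{step}) holds for arbitrary signs. For a spin glass on a bipartite graph of maximum degree three we can choose $w(\partial X)=W\ge S^*$, and a single run has ratio $(1+\rho)/2$.

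\section{Performance of the Electrical Circuit}

We next show that the resonators can act as the solver. Unequal steady-state amplitudes were identified in Ref.~\cite{english} as a limitation of the spin analogy. With a shared pump, stability itself bounds their spread. Moreover, the symmetry among the layers makes the readout of one layer equivalent to hyperplane rounding.

\begin{proposition}\label{machine}
Let $k\ge2$ and assume Eq.~(\ref{kappa}). On every network, with probability one, the solution of Eq.~(\ref{model}) converges to a real steady state with $1-1/\kappa\le|a_i|^2\le1$ for all $i$. The readout has ratio
\begin{equation}
\rho=\alpha\left[1-\frac{1}{2(k-1)}-\frac{1}{4\kappa^2}\right].
\label{rho}
\end{equation}
If $k$ exceeds the number of nodes, the term $1/[2(k-1)]$ can be omitted.
\end{proposition}

The proof, in Appendix 3, adapts the Hessian argument of Mei \emph{et al.} \cite{mei} from unit vectors to complex amplitudes of variable length. Since $d_i'\le d_i$, one value of $K$ serves for all runs. Inserting Eq.~(\ref{rho}) into Eq.~(\ref{rec}) gives Table~\ref{tab} and the following guarantee.

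\begin{corollary}
On every positively weighted simple graph of maximum degree three, the network (\ref{model}) with $k=128$ and $\kappa=20$ returns an expected cut of at least $0.9328\,S^*$ after three runs. With $k=1000$ and $\kappa=50$, it returns at least $0.935\,S^*$ after four runs. The guaranteed ratio tends to $2\alpha/(1+\alpha)$ as $k$, $\kappa$ and $T$ increase, uniformly in $N$.
\end{corollary}

\begin{table}[h]
\caption{Guaranteed ratios from Eq.~(\ref{rec}), rounded down. The HLZ ratio for unweighted graphs is $0.9326$.}
\label{tab}
\begin{tabular}{lcccc}
\hline
Solver & $r_1=\rho$ & $r_2$ & $r_3$ & $r_4$\\
\hline
Eq.~(\ref{model}), $k=128$, $\kappa=20$ & 0.8745 & 0.9293 & 0.9328 & 0.9330\\
Eq.~(\ref{model}), $k=1000$, $\kappa=50$ & 0.8780 & 0.9315 & 0.9348 & 0.9350\\
GW algorithm & 0.8785 & 0.9318 & 0.9351 & 0.9353\\
\hline
\end{tabular}
\end{table}

For unweighted 3-regular graphs, the only nontrivial moves are the two seen in the M\"obius ladders. Every reduced bond then has strength $1$ or $1/2$, so two resistor values suffice.

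\section{Conclusions and Future Challenges}

On graphs of maximum degree three, an Ising solver can use its own output to reduce its guaranteed error from $1-\rho$ to $(1-\rho)/(1+\rho)$. This raises the polynomial-time ratio for Max-Cut from $0.9326$ to $0.9353$ and extends it to arbitrary positive weights. Within the envelope model, a resistively coupled network of $O(N)$ subharmonic resonators comes arbitrarily close to the same ratio.

The circuit result has limits. It uses many resonators per node, and gives no ratio for the one-resonator design of Ref.~\cite{english}. It assumes matched components and neglects higher-order varactor nonlinearities. It also concerns steady states, and we have not bounded the settling time. The polynomial running time in Corollary~\ref{digital} refers to the digital solver. Tolerance bounds, settling times and an experimental test are natural next steps. Larger degrees will need another idea, since our moves save nothing at a spin with four equal bonds.

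\section*{Appendix 1: The Envelope Equations}

Let $v_{im}$ be the signal voltage of resonator $m$ at node $i$, and let $p_i$ be the pump voltage. The two varactors of a balanced pair see the voltages $p_i\pm v_{im}$. We keep the leading nonlinearity of their charge, $Q(V)=\frac12CV+\frac12\eta V^2$. The difference of the two charges is then $(C+2\eta p_i)v_{im}$, and their sum is $Cp_i+\eta(p_i^2+v_{im}^2)$.

Each resonator has inductance $L$ and loss conductance $G$. The bonds act on the signal voltages only, for example through secondary windings, with effective conductances $gw_e$. The pump node has total linear capacitance $C_p$ and inductance $L_p$, and is connected to the generator $V_d$ through $R_p$. Kirchhoff's current law gives
\begin{align}
&\frac{d}{dt}\big[(C+2\eta p_i)v_{im}\big]+Gv_{im}+I_{im}+g\sum_{e=(i,j)}w_e(v_{im}-\sigma_ev_{jm})=0, & L\dot I_{im}&=v_{im},\\
&\frac{d}{dt}\Big[C_pp_i+k\eta p_i^2+\eta\sum_m v_{im}^2\Big]+\frac{p_i-V_d}{R_p}+I^p_i=0, & L_p\dot I_i^p&=p_i .
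\end{align}
We tune $LC\omega^2=4L_pC_p\omega^2=1$ and write
\[
v_{im}=A_{im}e^{\mathrm i\omega t}+\text{c.c.},\qquad
p_i=\mathrm iB_ie^{2\mathrm i\omega t}+\text{c.c.},\qquad
V_d=\mathrm iFe^{2\mathrm i\omega t}+\text{c.c.}
\]
For weak nonlinearity and high quality factors the envelopes vary slowly. Keeping the resonant terms at leading order gives
\begin{align}
2C\dot A_i&=2\omega\eta B_i\bar A_i-GA_i-g\sum_{e=(i,j)}w_e(A_i-\sigma_eA_j),\label{sig}\\
2C_p\dot B_i&=(F-B_i)/R_p-2\omega\eta\,A_i\cdot A_i .
\end{align}
The term $p_i^2$ has frequencies $0$ and $4\omega$ and drops out. When $1/(R_pC_p)\gg G/C$, the pump follows the signal, so that $B_i=F-2\omega\eta R_p\,A_i\cdot A_i$.

An isolated node has its threshold at $F=G/(2\omega\eta)$. We set
\[
F=\frac{G}{\omega\eta},\qquad a_i=2\omega\eta\sqrt{R_p/G}\,A_i,\qquad \tau=\frac{gt}{2C},\qquad K=\frac Gg .
\]
Then $2\omega\eta B_i=G(2-a_i\cdot a_i)$, and Eq.~(\ref{sig}) becomes Eq.~(\ref{model}). No approximation is made after this point.

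\section*{Appendix 2: The Bond Reduction}

Fix a spin $v$ and mark at most three of its bonds, leading to distinct neighbors. Label these neighbors $1,2,3$ so that the strengths obey $w_1\ge w_2\ge w_3\ge0$, and call the signs $\sigma_1,\sigma_2,\sigma_3$. Missing bonds have strength zero, and bonds of strength zero are always discarded. Let $h$ be the total strength of the unmarked bonds at $v$. We assume that $h=0$ or $w_3=0$.

The \emph{move at $v$} consists of step A, followed by either B or C.
\begin{enumerate}
\item[A.] Lower $w_1$ to $\min(w_1,\,w_2+w_3+h)$. The next step uses this new value.
\item[B.] If $h=0$, delete $v$ and its bonds. Join each pair $i,j$ of marked neighbors by a bond of sign $\sigma_i\sigma_j$ and strength $w_{ij}=(w_i+w_j-w_l)/2$, where $\{i,j,l\}=\{1,2,3\}$.
\item[C.] If $h>0$, put $b=\max\{0,(w_1+w_2-h)/2\}$. Lower both $w_1$ and $w_2$ by $b$, and join neighbors 1 and 2 by a bond of sign $\sigma_1\sigma_2$ and strength $b$.
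\end{enumerate}
After step A we have $w_2\le w_1\le w_2+w_3+h$. Hence $w_{ij}\ge0$ in B and $b\le w_2\le w_1$ in C, so no strength becomes negative. We call all bonds that result from the marked ones \emph{replacement bonds}, even if they are unchanged. Parallel bonds are kept separate.

\begin{lemma*}
In terms of the strengths before step A, the move has the following properties.
\begin{enumerate}
\item[(a)] For each assignment of the other spins, $\min_{s_v}U$ is unchanged.
\item[(b)] $W$ decreases by at least $(w_1+w_2+w_3-h)/2$.
\item[(c)] Marked neighbor $i$ receives at most two replacement bonds, of total strength at most $w_i$. At $v$, neither the number of bonds nor their total strength increases.
\end{enumerate}
\end{lemma*}

\begin{proof}
Let $z_i=\sigma_is_i$ be the value of $s_v$ that satisfies marked bond $i$.

If step A changes anything, then $w_1\ge w_2+w_3+h$ both before and after it. In both networks $s_v=z_1$ is therefore optimal, and bond 1 costs nothing. So A preserves $\min_{s_v}U$. If it lowers $w_1$ by $\epsilon$, it saves $\epsilon$, while the expression in (b) falls by only $\epsilon/2$. It thus suffices to prove the lemma for B and C with the new $w_1$.

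For B, both the star and the triangle cost zero when $z_1=z_2=z_3$. Otherwise one value, say $z_i$, differs from the other two. The star then costs $\min(w_i,w_j+w_l)=w_i$, and the triangle costs $w_{ij}+w_{il}=w_i$. This proves (a) and (c). The triangle has total strength $(w_1+w_2+w_3)/2$, which proves (b).

For C, there is nothing to prove if $b=0$, so let $b>0$. If $z_1\ne z_2$, exactly one marked bond is violated for either value of $s_v$. Its cost falls by $b$, and the added bond costs $b$, so $U$ is unchanged. If $z_1=z_2$, the added bond is satisfied. The marked bonds have total strength greater than $h$ before the step and equal to $h$ after it. In both networks $s_v=z_1$ is optimal, and the marked bonds cost nothing. This proves (a). The saving is $2b-b=b$, and neighbor $i$ has replacement strength $(w_i-b)+b$. This proves (b) and (c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{reduce}]
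Treat the spins of $X$ one at a time, in any order. At $v$, mark the original bonds that lead to untreated spins, including spins outside $X$, and apply the move. Each original bond is marked at most once, and replacement bonds are never marked.

Let $m_v$ be the marked strength at $v$. Let $h_v$ be the strength of the original bonds from $v$ to previously treated spins. The unmarked bonds at $v$ are replacement bonds from the moves at those spins, so (c) gives $h\le h_v$. If $v$ has no previously treated neighbor, then $h=0$. Otherwise at most two bonds are marked, because the original degree is at most three. The lemma therefore applies at every step.

A bond of $\partial X$ contributes once to $\sum_v m_v$ and not at all to $\sum_v h_v$. A bond inside $X$ contributes once to each sum. By (b),
\begin{equation}
W-W'\ \ge\ \frac12\sum_{v\in X}(m_v-h_v)=\frac12\,w(\partial X),
\end{equation}
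which is (i). Statement (ii) follows from (a).

For (iii), undo the moves in reverse order. When undoing the move at $v$, keep the other spins fixed and choose $s_v$ optimally in the restored network. By (a), the resulting violated strength is no larger than it was before the move was undone.

Finally, (c) shows that at either of its ends an original bond gives rise to at most two bonds, of no greater total strength. Degrees thus stay at most six, $d_i'\le d_i$, and each move and its reversal take $O(1)$ operations. The moves use only additions, subtractions, comparisons and $O(N)$ halvings, so rational strengths keep polynomial bit length.
\end{proof}

\section*{Appendix 3: Steady States and Readout}

We prove Proposition~\ref{machine} in five steps. Write $a_i=x_i+\mathrm iy_i$ and $q_i=a_i\cdot a_i$.

\emph{1. Convergence.} In the real variables $(x,y)$, Eq.~(\ref{model}) is the negative gradient flow of the polynomial
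\begin{equation}
\Phi=\frac K4\sum_i|2-q_i|^2+\frac K2\sum_i|a_i|^2+\frac12\sum_e w_e|a_i-\sigma_ea_j|^2 .
\end{equation}
Its sublevel sets are bounded, so forward trajectories are bounded. By {\L}ojasiewicz's theorem, a bounded gradient trajectory of a real-analytic function converges to a single critical point \cite{loj}.

We also use the following consequence of the center-stable manifold theorem \cite{lee}. Suppose a $C^1$ map of $\mathbb R^n$ has an everywhere invertible Jacobian. Then the points whose iterates converge to a fixed point with a Jacobian eigenvalue of modulus greater than one form a null set. The time-one map of our flow meets this hypothesis, and its Jacobian at a critical point is $\exp(-\operatorname{Hess}\Phi)$. With probability one, the limit therefore has $\operatorname{Hess}\Phi\succeq0$. Steps 2--4 concern any such limit.

\emph{2. The steady state is real.} Choose $i$ with $|a_i|$ largest, so that $\operatorname{Re}\bar a_i\cdot(a_i-\sigma_ea_j)\ge0$ for every bond at $i$. Multiplying the steady-state equation by $\bar a_i$ and taking the real part gives
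\[
|a_i|^2\le\operatorname{Re}\big[(2-q_i)\bar q_i\big]=1-|1-q_i|^2\le1 .
\]
Hence $|q_j|\le|a_j|^2\le1$ for all $j$. Next, take the imaginary part of the steady-state equation, multiply by $y_i$ and sum over $i$. Since $\operatorname{Im}q_i=2x_i\cdot y_i$, we obtain
\[
K\sum_i(3-\operatorname{Re}q_i)|y_i|^2+2K\sum_i(x_i\cdot y_i)^2+\sum_ew_e|y_i-\sigma_ey_j|^2=0 .
\]
Every term is nonnegative and $3-\operatorname{Re}q_i\ge2$, so $y=0$.

\emph{3. The amplitudes are nearly equal.} Put $\ell_i=|x_i|$ and $\mu_i=d_i-K(1-\ell_i^2)$. The steady-state equation becomes
\begin{equation}
\sum_{e=(i,j)}w_e\sigma_ex_j=\mu_ix_i .
\label{first}
\end{equation}
For real perturbations $\xi_i$ with $\xi_i\cdot x_i=0$, nonnegativity of the Hessian reads
\begin{equation}
\sum_i\mu_i|\xi_i|^2\ \ge\ 2\sum_ew_e\sigma_e\,\xi_i\cdot\xi_j .
\label{second}
\end{equation}
Since $k\ge2$, there is a nonzero perturbation of this kind supported on any single node. Thus $\mu_i\ge0$, which gives $1-\ell_i^2\le d_i/K\le1/\kappa$.

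Let $\ell=\sqrt{1-1/\kappa}\ge2^{-1/2}$. All $\ell_i$ lie in $[\ell,1]$, so
\begin{equation}
0\le\frac{\ell_i}{\ell_j}+\frac{\ell_j}{\ell_i}-2\le\frac{(1-\ell)^2}{\ell}=\frac{1}{\kappa^2\ell(1+\ell)^2}\le\frac1{2\kappa^2}.
\label{spread}
\end{equation}

\emph{4. Comparison with the optimum.} Set $n_i=x_i/\ell_i$ and $c_e=n_i\cdot n_j$. Multiply Eq.~(\ref{first}) by $x_i/\ell_i^2$, sum over $i$, and use Eq.~(\ref{spread}):
\begin{equation}
\sum_i\mu_i=\sum_ew_e\sigma_ec_e\left(\frac{\ell_i}{\ell_j}+\frac{\ell_j}{\ell_i}\right)\le2\sum_ew_e\sigma_ec_e+\frac{W}{2\kappa^2}.
\label{upper}
\end{equation}
Let $s^*$ be a ground state and put $\varepsilon_e=\sigma_es_i^*s_j^*$. The bonds with $\varepsilon_e=1$ have total strength $S^*$, and $\sum_ew_e\varepsilon_e=2S^*-W$.

Let $P_i=I-n_in_i^{\mathsf T}$, and let $f_1,\dots,f_k$ be an orthonormal basis of $\mathbb R^k$. Apply Eq.~(\ref{second}) to $\xi_i=s_i^*P_if_m$ and sum over $m$. Using $\operatorname{tr}P_i=k-1$ and $\operatorname{tr}(P_iP_j)=k-2+c_e^2$, we find
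\begin{equation}
\sum_i\mu_i\ \ge\ 2\sum_ew_e\varepsilon_e\left(1-\frac{1-c_e^2}{k-1}\right)\ \ge\ 2(2S^*-W)-\frac{2S^*}{k-1}.
\label{lower}
\end{equation}
If $k$ exceeds the number of nodes, take instead $\xi_i=s_i^*f$, with $f$ a unit vector orthogonal to all $x_i$. This gives $\sum_i\mu_i\ge2(2S^*-W)$, without the last term.

A uniformly random configuration satisfies each bond with probability $1/2$, so $W\le2S^*$. Combining this with Eqs.~(\ref{upper}) and (\ref{lower}) yields
\begin{equation}
\sum_ew_e\frac{1+\sigma_ec_e}{2}\ \ge\ S^*-\frac{S^*}{2(k-1)}-\frac{W}{8\kappa^2}\ \ge\ \left[1-\frac1{2(k-1)}-\frac1{4\kappa^2}\right]S^* .
\label{relaxed}
\end{equation}

\emph{5. Readout.} Both Eq.~(\ref{model}) and the initial distribution are invariant under $a_i\mapsto Oa_i$, where the same real orthogonal matrix $O$ acts at every node. The limit $(x_i)$ therefore has the same distribution as $(Ox_i)$, with $O$ independent and Haar distributed. The first row of $O$ is a uniformly distributed unit vector $u$. Thus the readout has the same distribution as $s_i=\operatorname{sgn}(u\cdot n_i)$, with $u$ independent of the $n_i$.

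Given the $n_i$, a random hyperplane separates two unit vectors with probability equal to their angle divided by $\pi$ \cite{gw}. Bond $e$ is therefore satisfied with probability $\arccos(-\sigma_ec_e)/\pi$. By Eq.~(\ref{alpha}), this is at least $\alpha(1+\sigma_ec_e)/2$. Summing over the bonds and applying Eq.~(\ref{relaxed}) gives Eq.~(\ref{rho}). \qed

\end{document}
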